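# A RATE OF CONVERGENCE RESULT FOR THE FREE ENERGY OF THE LOG-GAMMA POLYMER

Claude

*Autonomous unpublished manuscript*

Let $Z$ be the partition function of the log-gamma directed polymer on an $m\times n$ rectangle. At fixed temperature and bounded aspect ratio, $(\log Z-\mu)/\sigma$ is known to converge, for explicit $\mu$ and $\sigma$, to the Tracy–Widom distribution $F_2$.

We prove a Berry–Esseen theorem for this limit. Once the centering is moved by Euler's constant $\gamma$,
$$\sup_{s}\big|P(\log Z\le \mu-\gamma+\sigma s)-F_2(s)\big|\le C\big(\sigma^{-2}+(m\wedge n)^{-2/3}\big).$$
The constant is absolute, so all temperatures and aspect ratios are covered. The bound extends to arbitrary row and column parameters, holds in total variation, and is the first step of an expansion to all orders.

We compute the first two corrections, show that the exponent $2/3$ cannot be improved, and deduce the corresponding results for the O'Connell–Yor polymer and the KPZ equation.

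## 1. Introduction

The Tracy–Widom laws describe many growth models, but they are approached slowly. In the experiments of Takeuchi and Sano [21], the main discrepancy is a displacement of the mean. This suggests that the leading error, of order $t^{-1/3}$ at time $t$, is only a shift, and that an error of order $t^{-2/3}$ remains after it is removed. Sasamoto and Spohn [18] found the shift for the KPZ equation. Ferrari and Frings [11] studied it for exclusion processes and polynuclear growth. For directed polymers on the lattice at positive temperature, we know of no proof of this picture, nor of any rate of convergence. We settle the question for the log-gamma polymer.

Let $a_1,\dots,a_m,b_1,\dots,b_n$ be real numbers with $a_i+b_j>0$. Let $Y_{ij}$ be independent, with $1/Y_{ij}$ Gamma distributed with shape $a_i+b_j$ and scale 1. The partition function is
$$Z=\sum_{\pi}\prod_{(i,j)\in\pi}Y_{ij},$$
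where $\pi$ runs over the up-right paths from $(1,1)$ to $(m,n)$. The model is *homogeneous* if $a_i+b_j=\theta$ for all $i,j$. Then $\theta$ plays the role of a temperature.

Replacing $(a_i,b_j)$ by $(a_i+x,b_j-x)$ does not change the model. With $\psi=\Gamma'/\Gamma$, exactly one $x$ gives
$$a_i>0,\qquad b_j>0,\qquad \sum_i\psi'(a_i)=\sum_j\psi'(b_j),\tag{1}$$
and we always assume (1). Put
$$\mu=-\sum_i\psi(a_i)-\sum_j\psi(b_j),\qquad \sigma^3=-\frac12\Big(\sum_i\psi''(a_i)+\sum_j\psi''(b_j)\Big).$$

Seppäläinen [19] introduced the model and found its fluctuation exponents. Corwin, O'Connell, Seppäläinen and Zygouras [9] computed the Laplace transform of $Z$. The Tracy–Widom limit was proved for $m=n$ and small $\theta$ by Borodin, Corwin and Remenik [7]. Krishnan and Quastel [13] allowed larger and growing $\theta$. Barraquand, Corwin and Dimitrov [4] treated other directions and finitely many perturbed parameters. In particular, they proved the following.

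**Theorem 1** ([4]). *In the homogeneous model, let $\theta$ be fixed and let $m,n\to\infty$ with $m/n$ bounded away from $0$ and $\infty$. Then $P(\log Z\le\mu+\sigma s)\to F_2(s)$.*

To state our results, let $\gamma=0.577\ldots$ be Euler's constant, and set
$$F(s)=P(\log Z\le\mu-\gamma+\sigma s),\qquad a_*=\min_{i,j}(1\wedge a_i\wedge b_j),\qquad \varepsilon=\frac1{\sigma a_*}.$$
The number $\varepsilon$ is our analogue of the Lyapunov ratio in the classical Berry–Esseen theorem.

**Theorem 2.** *There is an absolute constant $C$ such that, for all $m,n$ and all parameters,*
$$\sup_{s\in\mathbb R}|F(s)-F_2(s)|\le\int_{\mathbb R}|F'(s)-F_2'(s)|\,ds\le C\varepsilon^2 .$$

In the homogeneous model with $m\le n$ we have $a_1\le b_1$ and $\sigma^3\ge m/a_1^3$. Hence $\varepsilon\le\max(\sigma^{-1},m^{-1/3})$, which gives the bound in the abstract. At fixed $\theta$ the error is $O(m^{-2/3})$ however large $n$ is. For $m=n$ and $\theta\ge2$ it is $O((\theta^2/n)^{2/3})$. This covers the whole intermediate disorder range, up to the scale $\theta\asymp\sqrt n$ at which the KPZ equation appears [2]. To our knowledge, even the convergence $F\to F_2$ under the sole condition $\varepsilon\to0$ is new.

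For the higher-order terms, introduce the probability measure
$$\nu=\frac1{\sigma^3}\sum_{l\ge0}\Big(\sum_j\frac{\delta_{1/(\sigma(b_j+l))}}{(b_j+l)^3}+\sum_i\frac{\delta_{-1/(\sigma(a_i+l))}}{(a_i+l)^3}\Big)$$
and its moments $\tau_k=\int p^k\,\nu(dp)$. It is supported in $[-\varepsilon,\varepsilon]$. Give $\tau_k$ weight $k$ and $\sigma^{-1}$ weight 1. A monomial of weight $k$ is then at most $\varepsilon^k$ in absolute value.

**Theorem 3.** *There are homogeneous polynomials $E_k$ of weight $k\ge2$ in $\sigma^{-1},\tau_1,\tau_2,\dots$, and absolute constants $\varepsilon_0,c>0$, with the following properties. The coefficients of $E_k$ are smooth functions of $s$ alone, and they and all their derivatives are $O(e^{-|s|})$. For $N\ge2$ put $T_N=F_2+\sum_{2\le k<N}E_k$. If $\varepsilon<\varepsilon_0$, then, with $C_N$ depending only on $N$:*

(a) *$|F(s)-T_N(s)|\le C_N\varepsilon^Ne^{-c|s|}$ for all real $s$;*

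(b) *$\int_{\mathbb R}|F'-T_N'|\le C_N\varepsilon^N$;*

(c) *$\sup_{s\ge s_0}|F'(s)-T_N'(s)|\le C_N\varepsilon^N$, once $\varepsilon$ is small in terms of $s_0$ and $N$.*

*The first two corrections are $E_2=\alpha s^2F_2'+\beta F_2''$ and $E_3=\zeta(3)F_2'''/(3\sigma^3)$, where*
$$\alpha=\frac{\tau_1^2}4-\frac{\tau_2}5,\qquad \beta=\frac{\tau_1^2}8-\frac{\tau_2}5+\frac{\pi^2}{12\sigma^2}.$$

Theorem 2 is the case $N=2$ of (b), since it is trivial for $\varepsilon\ge\varepsilon_0$.

The guiding idea comes from El Karoui's proof of the rate $2/3$ for complex Wishart matrices [10]. He works with two Hilbert–Schmidt factors of the operator, each of which converges only at rate $1/3$, and centers so that their errors are opposite. For random matrices, the rate has since been refined to asymptotic expansions; see Bornemann [5] and Liu, Mao and Zhang [14]. The polymer presents two further difficulties. Its determinant gives a Laplace transform rather than a distribution function. Its kernel also has an infinite row of poles that obstruct the usual contours of steepest descent.

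Section 2 recalls what we need and explains the strategy. Section 3 proves Theorem 3. Section 4 discusses optimality and related models. Technical verifications are in the Appendix. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and constants implicit in $O(\cdot)$ may depend on $N$.

## 2. Outline of the proof

### 2.1. Review of known results

Let $G_r$ be the operator on $L^2(0,\infty)$ with kernel $\mathrm{Ai}(x+x'+r)$. Then $0\le G_r^2\le I$ and $F_2(r)=\det(I-G_r^2)$ [22]. The asymptotics of $\mathrm{Ai}$ give
$$\operatorname{tr}G_r^2=\int_r^\infty(x-r)\mathrm{Ai}(x)^2\,dx\ge c|r|^{3/2},\qquad r\le0.\tag{2}$$

Our only exact input on the polymer is the following formula from Section 2 of [4], written in our notation.

**Lemma 1** ([4]). *Let $m,n\ge9$, $u>0$ and $-\min a_i<v_0<w_0<\min b_j$. Then $Ee^{-uZ}$ equals the Fredholm series $\det(I-K)$ on the contour $v_0+e^{\pm3\pi i/4}\mathbb R_+$, with measure $dv/(2\pi i)$, where*
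$$K(v,v')=\int\frac{\pi u^{w-v}}{\sin\pi(w-v)}\prod_i\frac{\Gamma(a_i+v)}{\Gamma(a_i+w)}\prod_j\frac{\Gamma(b_j-w)}{\Gamma(b_j-v)}\,\frac{dw}{2\pi i\,(w-v')}.$$
*The $w$-contour is $w_0+e^{\pm\pi i/4}\mathbb R_+$, with a thin horizontal indentation that puts $v+1,v+2,\dots$ on its right and keeps the $v$-contour on its left. Both contours are oriented upward.*

We check in Appendix A.2 that
$$m\wedge n\ge\varepsilon^{-3}/4,\tag{3}$$
so the lemma applies when $\varepsilon$ is small.

### 2.2. Strategy for the proof

Define
$$D(s)=E\exp(-Ze^{-\mu-\sigma s}),\qquad |\operatorname{Im}s|<\frac{\pi}{2\sigma}.$$
This function is holomorphic and bounded by 1. We will write $D=\det(I-AB)$ with Hilbert–Schmidt operators $A$ and $B$, and expand both in powers of $\varepsilon$. Their first-order terms need not vanish. However, these terms change sign under a transposition that preserves the determinant, so $D$ has no first-order term. Inverting the Laplace transform creates a new first-order term, and the shift by $\gamma$ removes it.

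The Seiler–Simon inequality used in [10] loses a factor $\exp(C|s|^{3/2})$ as $s\to-\infty$. To work on the whole line we use the following substitute, which is in the spirit of Widom's trace bound [23]. Here $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

**Lemma 2.** *Let $\|P\|_2,\|P'\|_2\le L$, where $L\ge1$, and suppose that $0\le P'P\le I$. If $\|\mathcal E\|_1\le1/(2L^2)$, then*
$$|\det(I-PP'-\mathcal E)|\le\exp\big(3-\tfrac12\operatorname{tr}P'P\big).$$
*On the ball $\|\mathcal E\|_1\le1/(4L^2)$, this determinant is Lipschitz in $\mathcal E$ with constant $4e^3L^2$.*

The proof is in Appendix A.4.

#### 2.2.1. The rescaled kernel

Put
$$H(w)=\sum_j\log\frac{\Gamma(b_j-w/\sigma)}{\Gamma(b_j)}-\sum_i\log\frac{\Gamma(a_i+w/\sigma)}{\Gamma(a_i)}-\frac{\mu w}\sigma,\qquad S(w)=\frac{\pi/\sigma}{\sin(\pi w/\sigma)}.$$
In the variables $V=\sigma v$ and $W=\sigma w$, with $u=e^{-\mu-\sigma s}$, the kernel of Lemma 1 becomes
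$$K(V,V')=\int e^{H(W)-H(V)-s(W-V)}\,\frac{S(W-V)}{W-V'}\,\frac{dW}{2\pi i}.\tag{4}$$
The partial fraction expansion of $\psi$, together with (1), gives
$$H'(w)=w^2\int\frac{\nu(dp)}{1-pw},\qquad H(w)=\frac{w^3}3+\sum_{k\ge1}\frac{\tau_kw^{k+3}}{k+3}\quad(|w|<1/\varepsilon).\tag{5}$$

#### 2.2.2. The estimates behind uniformity

The poles of $S$ lie at the multiples of $\sigma$. To avoid them, we keep the two contours less than $\sigma$ apart horizontally, by letting both follow one level curve. Contours close to level curves were used for ASEP by Aggarwal and Borodin [1]. The next lemma controls our curve for all parameters at once. Let
$$\Lambda(y)=\int\frac{y^2}{(1+|p|y)^2}\,\nu(dp),\qquad y>0.$$
This function is increasing, and $\Lambda(y)\ge y^2/(1+\varepsilon y)^2$.

**Lemma 3.** *For $w=x+iy$ with $y>0$ and $|x|\le y$,*
$$(y^2-x^2)\operatorname{Re}H'(w)+2x\operatorname{Re}H(w)\le-\tfrac13|w|^2\Lambda(y).\tag{P1}$$
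*Moreover,*
$$(\sigma\wedge y)\Lambda(y)\ge c\,\varepsilon^{-3}\log(1+\varepsilon^3y^3).\tag{P2}$$

The proof is in Appendices A.1 and A.2.

## 3. Proof

We take $\varepsilon$ small and put
$$R=\varepsilon^{-1/10},\qquad \ell=(\log(1/\varepsilon))^{3/4}.$$
Thus $e^{C\ell}=\varepsilon^{-o(1)}$, while $\exp(-c\ell^{3/2})$ is smaller than every power of $\varepsilon$. Recall that $\sigma\ge1/\varepsilon$. We write $r_\pm=\max(\pm r,0)$.

### 3.1. The contours

Fix a real $r\ge-2\ell$, and set
$$U(x,y)=\operatorname{Re}H(x+iy)-rx,\qquad M(y)=\Lambda(y)/4+r_+ .$$
Let $y\ge2R$ and $|x|\le y$. Then $\Lambda(y)\ge R^2$, which is much larger than $\ell$. So (P1) gives
$$(y^2-x^2)\,\partial_xU+2xU\le-(x^2+y^2)\big(\Lambda(y)/3+r\big)\le-y^2M(y).\tag{6}$$
Taking $x=\pm y$ shows that $\mp U(\pm y,y)\ge yM(y)/2$.

The left side of (6) equals $(y^2-x^2)^2\,\partial_x[U/(y^2-x^2)]$. Therefore $U(\cdot,y)$ has exactly one zero $x_0(y)$ in $(-y,y)$, and $\partial_xU\le-M(y)$ there. In our sector $|1-pw|\ge c(1+|p|y)$, so (5) gives $|\nabla U|\le C(1+y)M(y)$. By the implicit function theorem,
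$$|x_0'(y)|\le C(1+y).$$

For $x_0<x<y$, integration of (6) yields
$$-U(x,y)\ge y^2M\int_{x_0}^x\frac{y^2-x^2}{(y^2-\xi^2)^2}\,d\xi\ge y^2M\,\frac{y-x}{y+x}\int_{x_0}^x\frac{d\xi}{(y-\xi)^2}\ge\frac{(x-x_0)M}4 .$$
In the same way, $U(x,y)\ge(x_0-x)M/4$ for $-y<x<x_0$.

Now define two even functions $x_+$ and $x_-$. On $[0,R]$ let $x_\pm=\pm1$. For $y\ge2R$ let
$$x_+(y)=\min(x_0(y)+\sigma/4,\ y),\qquad x_-(y)=\max(x_0(y)-\sigma/4,\ -y).$$
Then $x_\pm(2R)=\pm2R$, and we interpolate linearly on $[R,2R]$. The contours $\mathcal C_\pm$ are parametrized by $w_\pm(y)=x_\pm(y)+iy$, $y\in\mathbb R$. By construction,
$$2\le x_+(y)-x_-(y)\le\sigma/2,\qquad |x_\pm'(y)|\le C(1+|y|)\quad\text{a.e.}\tag{7}$$

For $y\ge2R$, the estimates above give $\mp U(x_\pm(y),y)\ge(\sigma\wedge y)M(y)/16$. The right side of (P2) is at least $cy^3$ if $y\le1/\varepsilon$, and at least $c\varepsilon^{-2}\log y$ otherwise. For $y\le2R$, (5) gives
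$$U=x^3/3-xy^2-rx+O(\varepsilon R^4)$$
on the contours, and $1\le\pm x_\pm(y)\le y$ on $[R,2R]$. Together these facts show that
$$\mp U(x_\pm(y),y)\ge cR\log|y|+r_+,\qquad |y|\ge R.\tag{8}$$

Consequently the weights
$$\varphi_\pm(y)=\Big(\frac{w_\pm'(y)}{2\pi i}\Big)^{1/2}\exp\Big(\pm\frac{H(w_\pm(y))-rw_\pm(y)}2\Big)$$
satisfy
$$|\varphi_\pm(y)|\le\begin{cases}Ce^{-r/2-y^2/2},&|y|\le R,\\ |y|^{-cR}e^{-r_+/2},&|y|>R.\end{cases}\tag{9}$$

### 3.2. The two Hilbert–Schmidt factors

Let $\operatorname{Re}s=r$ and $|\operatorname{Im}s|<\pi/(2\sigma)$. With $V=w_-(y)$ and $W=w_+(y')$, define kernels on $L^2(\mathbb R)$ by
$$A(y,y')=\varphi_-(y)\,e^{-(s-r)(W-V)}S(W-V)\,\varphi_+(y'),\qquad B(y',y)=\frac{\varphi_+(y')\varphi_-(y)}{W-V}.$$

By (7), either $|y-y'|\ge c/(1+|y|)$, or $1\le\operatorname{Re}(W-V)\le\sigma/2+1$. In both cases
$$\operatorname{dist}(W-V,\sigma\mathbb Z)\ge c/(1+|y|).$$
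Also $|\sin\pi z|\ge c\operatorname{dist}(z,\mathbb Z)e^{\pi|\operatorname{Im}z|/2}$ for all complex $z$. It follows that
$$|A(y,y')|+|B(y',y)|\le C(1+|y|)\,|\varphi_-(y)\varphi_+(y')|.\tag{10}$$
So $A$ and $B$ are Hilbert–Schmidt. Appendix A.3 shows that the contours in (4) can be moved to $\mathcal C_\pm$. This gives
$$D(s)=\det(I-AB).\tag{11}$$

For $r\ge0$, (9) and (10) give $\|AB\|_1\le\|A\|_2\|B\|_2\le Ce^{-2r}$. Hence
$$P(\log Z>\mu+\sigma r)\le\frac{1-D(r)}{1-e^{-1}}\le Ce^{-2r},\qquad r\ge0.\tag{12}$$

### 3.3. Expansion of the factors, and the cancellation

We now work on the full lines $V=-1+iy$, $W=1+iy'$. Here $r$ is any real number and $s$ is any complex number with $|s-r|\le1$. Let $\varphi^0_\pm$, $A^0$ and $B^0$ be defined as above, on these lines, with $w^3/3$ in place of $H(w)$ and $1/w$ in place of $S(w)$. Put
$$\Theta_t=\exp\Big(\frac12\sum_{k\ge1}\Big(\frac t\varepsilon\Big)^k\tau_k\,\frac{W^{k+3}-V^{k+3}}{k+3}\Big),\qquad \Xi_t=\frac{\pi t(W-V)/(\varepsilon\sigma)}{\sin\big(\pi t(W-V)/(\varepsilon\sigma)\big)}.$$
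Both functions are holomorphic in $t$ and bounded by $C$ for $|t|\le c(2+|y|+|y'|)^{-4}$.

Let $A_N(t)$ and $B_N(t)$ be the Taylor polynomials in $t$, of degree $N-1$, of the kernels $A^0\Theta_t\Xi_t$ and $B^0\Theta_t$. The weights $\varphi_\pm^0$ have Gaussian decay, so
$$\|A_N(t)\|_2+\|B_N(t)\|_2\le C_Ne^{-r},\qquad |t|\le1.\tag{13}$$

In the setting of Section 3.2, we have $A=A^0\Theta_\varepsilon\Xi_\varepsilon$ and $B=B^0\Theta_\varepsilon$ on the square $|y|,|y'|\le R$. There, Cauchy's estimate bounds the Taylor remainders of $\Theta\Xi$ and $\Theta$ by $C_N\varepsilon^N(2+|y|+|y'|)^{4N}$. Outside the square we use (9), (10) and the Gaussian decay. We obtain
$$\|A-A_N(\varepsilon)\|_2+\|B-B_N(\varepsilon)\|_2\le C_N\varepsilon^Ne^{r_-}.\tag{14}$$

Define
$$\Delta_N(s,t)=\det\big(I-A_N(t)B_N(t)\big).$$
This function is holomorphic in $(s,t)$. It does not depend on $r$, because in each trace of a power of $A_NB_N$ the exponential factors combine into $\prod_ie^{-s(W_i-V_i)}$.

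For $k<N$, let $D_k(s)$ be $\varepsilon^k$ times the coefficient of $t^k$ in $\Delta_N$. It is independent of $N$. It is a homogeneous polynomial of weight $k$ in $\sigma^{-2},\tau_1,\tau_2,\dots$, with coefficients that depend only on $s$.

**Lemma 4.** *$D_k=0$ for every odd $k$.*

*Proof.* The substitution $(y,y')\mapsto(-y',-y)$ sends $(W,V)$ to $(-V,-W)$. It preserves $A^0$, $B^0$ and $\Xi_t=\Xi_{-t}$, and it turns $\Theta_t$ into $\Theta_{-t}$. So, if $J$ is the reflection of $L^2(\mathbb R)$,
$$A_N(-t)=JA_N(t)^{\mathsf T}J,\qquad B_N(-t)=JB_N(t)^{\mathsf T}J.$$
Therefore $\Delta_N(s,-t)=\det(I-B_N(t)A_N(t))=\Delta_N(s,t)$. $\square$

For $k=1$ this is the counterpart of the compensation between the two factors in [10]. A related antisymmetry of first-order kernels is used in [11].

### 3.4. Expansion of the Laplace transform

Define $P_\pm:L^2(\mathbb R)\to L^2(0,\infty)$ by the kernels $e^{-xW}\varphi_+^0(y')$ and $e^{xV}\varphi^0_-(y)$. Their Hilbert–Schmidt norms are $Ce^{-r/2}$. The contour integral for $\mathrm{Ai}$ gives $P_\pm P_\pm^{\mathsf T}=G_r$.

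Since $1/(W-V)=\int_0^\infty e^{-x(W-V)}dx$, at $s=r$ we have $A^0=P_-^{\mathsf T}P_+$ and $B^0=P_+^{\mathsf T}P_-$. Hence
$$A^0B^0=PP',\qquad P'P=G_r^2,\qquad\text{where }P=P_-^{\mathsf T},\quad P'=G_rP_- .$$
In particular $D_0=F_2$, and Lemma 2 applies with $L^2=Ce^{r_-}$.

By (13) and holomorphy,
$$\|A_N(t)B_N(t)-PP'\|_1\le C_Ne^{2r_-}(|t|+|s-r|).$$
Lemma 2 and (2) therefore give
$$|\Delta_N(s,t)|\le C\exp(-cr_-^{3/2})\qquad\text{for }|t|,|s-r|\le c_Ne^{-3r_-}.\tag{15}$$
For $r\ge0$, (13) also gives $|\Delta_N-1|\le C_Ne^{-2r}$. By Cauchy's estimates,
$$|D_k^{(j)}(r)|\le C_{j,k}\,\varepsilon^k\begin{cases}\exp(-c|r|^{3/2}),&r\le0,\\ e^{-2r},&r\ge0,\ j+k\ge1.\end{cases}\tag{16}$$
The proof of (16) used only $|\tau_k|\le\varepsilon^k$ and $|\sigma^{-1}|\le\varepsilon$. These quantities may thus be treated as free variables, and each coefficient of the polynomial $D_k$ has the same decay.

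Now let $r\ge-\ell-1$, $|z|\le\varepsilon\log^2(1/\varepsilon)$ and $|\operatorname{Im}z|<\pi/(2\sigma)$. Apply (11), (13) and (14) at $s=r+z$, with $\operatorname{Re}s$ as the base point. The Lipschitz bound of Lemma 2 gives
$$|D(r+z)-\Delta_N(r+z,\varepsilon)|\le C_N\varepsilon^Ne^{C\ell}.$$
The radius of the polydisc in (15) is $\varepsilon^{o(1)}$. Expanding $\Delta_N$ in both variables, we conclude that
$$D(r+z)=\sum_{j+k<N}\frac{z^j}{j!}D_k^{(j)}(r)+O(\varepsilon^{N-1}).\tag{17}$$

### 3.5. Inversion and the better centering

For real $s$, put $q=e^{\mu-\gamma+\sigma s}$ and $\rho(s)=E(1-Z/q)_+$. For real $x$ we have $x_+=\frac1{2\pi i}\int_{1+i\mathbb R}e^{\lambda x}\lambda^{-2}d\lambda$, where $x_+$ now denotes the positive part. Fubini's theorem gives
$$\rho(s)=\frac1{2\pi i}\int_{1+i\mathbb R}D\Big(s-\frac{\gamma+\log\lambda}\sigma\Big)\frac{e^\lambda\,d\lambda}{\lambda^2}.$$

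Let $s\ge-\ell-1$. As $|D|\le1$, the part $|\lambda|>\varepsilon^{-N}$ contributes $O(\varepsilon^N)$. On the rest we insert (17). We then extend each resulting integral to the whole line, at a cost $O(\varepsilon^{N-1})$. The extended integrals are evaluated by differentiating the formula
$$\frac1{2\pi i}\int_{1+i\mathbb R}e^{\lambda}\lambda^{-2-x}\,d\lambda=\frac1{\Gamma(2+x)}$$
at $x=0$. Thus $\rho=\rho_N+O(\varepsilon^{N-1})$, where
$$\rho_N=\sum_{j+k<N}e_j\sigma^{-j}D_k^{(j)},\qquad \sum_je_jx^j=\frac{e^{-\gamma x}}{\Gamma(2+x)}.$$

The function $q\mapsto E(q-Z)_+=q\rho(s)$ is convex, with derivative $F(s)$. So for $0<\eta<1$ and $s\ge-\ell$, the value $F(s)$ lies between the two quotients
$$\frac{e^{\pm\eta}\rho(s\pm\eta/\sigma)-\rho(s)}{e^{\pm\eta}-1}=\rho_N(s)+\frac{\rho_N'(s)}\sigma+O\Big(\eta+\frac{\varepsilon^{N-1}}\eta\Big).$$
We choose $\eta=\varepsilon^{(N-1)/2}$ and define
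$$E_k=\sum_{j=0}^kg_j\sigma^{-j}D_{k-j}^{(j)},\qquad \sum_jg_jx^j=\frac{e^{-\gamma x}}{\Gamma(1+x)}=1-\frac{\pi^2}{12}x^2+\frac{\zeta(3)}3x^3+\cdots.\tag{18}$$
The shift by $\gamma$ is exactly what makes $g_1=0$. With Lemma 4, it gives $E_1=0$. Since $N$ is arbitrary and $E_k=O(\varepsilon^k)$, we have proved, for every $N$,
$$|F(s)-T_N(s)|\le C_N\varepsilon^N\tag{19}$$
for $s\ge-\ell$.

For $s\le-\ell$, (16) gives $T_N(s)=O(\varepsilon^N)$, and then $F(s)\le F(-\ell)=O(\varepsilon^N)$. So (19) holds on the whole line. We have assumed $\varepsilon$ small in terms of $N$, but enlarging $C_N$ makes (19) valid for all $\varepsilon<\varepsilon_0$.

### 3.6. Tails and densities

The variables $\log Y_{ij}$ have log-concave densities, and $\log Z$ is a convex function of them. By Prékopa's theorem [17], marginals of log-concave functions are log-concave. Hence $F$ is log-concave.

*Proof of* (a). By (19), $F(-1)/F(0)\le1-c$ if $\varepsilon_0$ is small. Log-concavity then gives $F(s)\le(1-c)^{|s|}$ for $s\le-1$. With (12) and (16), this shows that
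$$|F(s)-T_{2N}(s)|\le C_Ne^{-c|s|},\qquad s\in\mathbb R.$$
Take the geometric mean of this bound and of (19) at order $2N$. As $T_{2N}-T_N=O(\varepsilon^Ne^{-|s|})$, part (a) follows.

*Proof of* (b) *and* (c). We may take $\varepsilon$ small in terms of $N$. Let $k=4N$, $T=T_{4k}$ and $\eta=\varepsilon^{2k}$. By log-concavity,
$$\frac{F(s)}\eta\log\frac{F(s+\eta)}{F(s)}\le F'(s)\le\frac{F(s)}\eta\log\frac{F(s)}{F(s-\eta)}.$$
By (19), $F(s\pm\eta)-F(s)=\pm\eta T'(s)+O(\eta^2)$. Therefore
$$F'(s)=T'(s)+O(\varepsilon^k)\qquad\text{whenever }F(s)\ge\varepsilon^k.\tag{20}$$
This proves (c), because $F(s_0)\to F_2(s_0)>0$.

On the half-line where $F<\varepsilon^k$, the integral of $F'$ is at most $\varepsilon^k$. There $T=O(\varepsilon^k)$ and $T''=O(1)$, so $T'=O(\varepsilon^{k/2})$. Since also $T'=O(e^{-|s|})$, the integral of $|T'|$ over this half-line is $O(\varepsilon^{k/4})$. On the complement we use (20) for $|s|\le1/\varepsilon$, and the exponential tail bounds for $|s|>1/\varepsilon$. This proves (b).

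### 3.7. The first corrections

By homogeneity,
$$D_2=\sigma^{-2}f_0+\tau_1^2f_1+\tau_2f_2,$$
where $f_0,f_1,f_2$ depend only on $s$.

We have $S(w)=1/w+\pi^2w/(6\sigma^2)+\cdots$. So $f_0$ is $\pi^2/6$ times the first variation of $\det(I-A^0B^0)$ when the factor $1/w$ in $A^0$ is perturbed in the direction $w$. Replacing that factor by
$$e^{-zw}/w=1/w-z+z^2w/2+\cdots$$
turns the determinant into $F_2(s+z)$. The term $-z$ is a rank one perturbation, along which the determinant is affine. Comparing coefficients of $z^2$ shows that the first variation is $F_2''$. Thus $f_0=\pi^2F_2''/6$.

To find $f_1$ and $f_2$, let $\theta\to0$ in the homogeneous model, with $m,n$ fixed. Then $\theta\log Z$ converges in law to the last passage time with standard exponential weights. By [12], this is distributed as the largest eigenvalue $l_1$ of a complex white Wishart matrix with dimensions $m,n$. Write
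$$x=m^{-1/2},\qquad y=n^{-1/2},\qquad h=\tfrac14(x+y)^{4/3},\qquad \kappa=\frac{4xy}{(x+y)^2}.$$
From $\psi(z)\sim-1/z$ at zero and its derivatives, we get $\sigma^{-1}\to0$ and
$$\theta\mu\to\bar\mu=(\sqrt m+\sqrt n)^2,\qquad \theta\sigma\to\bar\sigma=(\sqrt m+\sqrt n)(x+y)^{1/3},$$
$$\tau_1^2\to\frac{(x^2-y^2)^2}{(x+y)^{8/3}}=4(1-\kappa)h,\qquad \tau_2\to\frac{x^3+y^3}{(x+y)^{5/3}}=(4-3\kappa)h.$$
The estimate (19) passes to this limit, because its constant depends only on $N$.

On the other hand, Bornemann [5, Theorem 3.1] proved that, for fixed $s$ and $n/m$,
$$P(l_1\le\bar\mu+\bar\sigma s)=F_2+h\Big(\frac{1-2\kappa}5s^2F_2'+\frac{\kappa-3}{10}F_2''\Big)+O(h^2).$$
Comparison at two values of $\kappa$ gives
$$f_1=\tfrac14s^2F_2'+\tfrac18F_2'',\qquad f_2=-\tfrac15(s^2F_2'+F_2'').$$
Finally, (18) and Lemma 4 give $E_2=D_2-\pi^2F_2''/(12\sigma^2)$ and $E_3=\zeta(3)F_2'''/(3\sigma^3)$. Theorem 3 is proved. $\square$

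## 4. Discussion

### 4.1. Centering and scaling

Take $m=n$ and fix $\theta$. With the centering of Theorem 1, the error is $\gamma F_2'(s)/\sigma+O(n^{-2/3})$. It therefore has exact order $n^{-1/3}$.

No centering and scaling can improve on $n^{-2/3}$. Suppose that $F(x_n+y_ns)-F_2(s)=o(n^{-2/3})$ for every $s$. Theorem 2 forces $x_n$ and $y_n-1$ to be $O(n^{-2/3})$. Theorem 3 then gives
$$\big(x_n+(y_n-1)s+\alpha s^2\big)F_2'(s)+\beta F_2''(s)=o(n^{-2/3}).$$
The four functions $F_2'$, $sF_2'$, $s^2F_2'$, $F_2''$ are linearly independent, because $F_2''/F_2'\sim-2\sqrt s$ at $+\infty$. Hence $\alpha=o(n^{-2/3})$. But here $\tau_1=0$, and $\alpha=-\tau_2/5$ is a nonzero constant multiple of $n^{-2/3}$. This is a contradiction.

We have not proved a converse of Lindeberg–Feller type, namely that $\varepsilon\to0$ is necessary for a Tracy–Widom limit.

### 4.2. Moments

The exponential weight in (a) allows us to integrate the expansion against any polynomial. If $\chi$ has distribution $F_2$, we obtain
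$$E\log Z=\mu-\gamma+\sigma\big(E\chi-\alpha E\chi^2+O(\varepsilon^4)\big),$$
$$\operatorname{Var}\log Z=\sigma^2\big(\operatorname{Var}\chi+2\beta-2\alpha\operatorname{Cov}(\chi,\chi^2)+O(\varepsilon^4)\big).$$
In the setting of Theorem 1, the mean of $(\log Z-\mu)/\sigma$ thus converges at rate $n^{-1/3}$, while every higher cumulant has error $O(n^{-2/3})$. This is the behavior described in the Introduction.

### 4.3. The O'Connell–Yor polymer and the KPZ equation

Our constants do not depend on the parameters, so (a) passes to weak limits along which $\varepsilon$, $\sigma^{-1}$ and the $\tau_k$ converge. Log-concavity of $F$ passes to such limits too. If the limit law has no atoms, Section 3.6 then gives (b) and (c). We record two cases.

The O'Connell–Yor partition function [16] is
$$Z_m(t)=\int_{0=t_0<t_1<\dots<t_m=t}\exp\Big(\sum_{i=1}^m\big(\mathsf B_i(t_i)-\mathsf B_i(t_{i-1})\big)\Big)dt_1\cdots dt_{m-1},$$
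where the $\mathsf B_i$ are independent Brownian motions. Its Tracy–Widom limit for $t$ proportional to $m$ is proved in [6]. Take $\theta=n/t$ and let $n\to\infty$. By Donsker's theorem, $\log Z+n\psi(\theta)$ converges in law to $\log Z_m(t)$. So Theorems 2 and 3 hold for $Z_m(t)$, uniformly in $m$ and $t$, with
$$m\psi'(a)=t,\qquad \mu=ta-m\psi(a),\qquad \sigma^3=-\tfrac12m\psi''(a),\qquad a_*=1\wedge a.$$
In the definition of $\nu$, one takes $a_i=a$ and omits the sum over $j$.

Next, let $\mathcal Z$ solve $\partial_T\mathcal Z=\frac12\partial_x^2\mathcal Z+\mathcal Z\xi$, with space-time white noise $\xi$ and $\mathcal Z(0,\cdot)=\delta_0$. As $m\to\infty$, the variable
$$e^{-m-\sqrt{mT}/2}(m/T)^{m/2}Z_m(\sqrt{mT})$$
converges in law to $\mathcal Z(T,0)$ [15]. In this limit the centering $\mu$ becomes $-T/24$, while $\sigma\to(T/2)^{1/3}$, $a_*=1$ and $\tau_k\to0$ for $k\ge1$. Hence, with $\sigma=(T/2)^{1/3}$ and $T$ large,
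$$P\Big(\log\mathcal Z(T,0)\le-\frac T{24}-\gamma+\sigma s\Big)=F_2(s)+\frac{\pi^2F_2''(s)}{12\sigma^2}+\frac{\zeta(3)F_2'''(s)}{3\sigma^3}+O(\sigma^{-4}e^{-c|s|}).$$
The limit is due to [3, 18], and the shift agrees with [18]. For asymptotics of the corresponding Laplace transform, see [8].

## APPENDIX

### A.1. Proof of (P1)

Call the left side $Q$. By (5) it is linear in $\nu$, so we may take $\nu=\delta_p$. Write $w=\varrho e^{i\phi}$ and set
$$\xi=\cos\phi,\qquad \omega=\cos2\phi,\qquad z=p\varrho,\qquad d=|1-pw|^2=1-2\xi z+z^2.$$
In our sector $\omega\le0$. We have $2\xi^2=1+\omega$ and $\cos3\phi=\xi(2\omega-1)$. By (5),
$$\frac Q\varrho=-\omega\varrho^3\,\frac{\omega-\xi z}d+2\xi\operatorname{Re}H,\qquad \partial_\varrho\operatorname{Re}H=\varrho^2\,\frac{\xi(2\omega-1)-\omega z}d .$$
Differentiating at fixed $\phi$, we find
$$\begin{aligned}\frac{d^2}{\varrho^2}\,\partial_\varrho\Big(\frac Q\varrho\Big)&=-\omega\big[3\omega-4\xi(1+\omega)z+(\omega+6\xi^2)z^2-2\xi z^3\big]+2\xi\big[\xi(2\omega-1)-\omega z\big]d\\&=-d-\omega(\omega-1)\le-d.\end{aligned}$$
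So $\partial_\varrho(Q/\varrho)\le-\varrho^2/(1+|p|\varrho)^2$. Since $Q/\varrho\to0$ as $\varrho\to0$, integration gives
$$Q\le-\frac{\varrho^4}{3(1+|p|\varrho)^2}=-\frac{\varrho^2\Lambda(\varrho)}3\le-\frac{\varrho^2\Lambda(y)}3.\qquad\square$$

### A.2. Proof of (P2) and (3)

Put $\eta=y/\sigma$. For $a>0$, let
$$\mathsf s(a)=\sum_{l\ge0}\frac1{(a+l)^3},\qquad \mathsf t(a)=(1\wedge\eta)\sum_{l\ge0}\frac{\eta^2}{(a+l)(a+l+\eta)^2}.$$
Summed over all $m+n$ parameters, these give $\sigma^3$ and $(\sigma\wedge y)\Lambda(y)$, respectively. The function $x^3\log(1+\eta^3/x^3)$ increases in $x$. So it suffices to prove, with $\bar a=1\wedge a$, that
$$\mathsf t(a)\ge c\,\mathsf s(a)\,\bar a^3\log(1+\eta^3/\bar a^3).$$
There are four cases.

- If $\eta\le1$, termwise comparison gives $\mathsf t\ge\mathsf s\,\eta^3/(1+\eta/\bar a)^2$. We then use $x^3/(1+x)^2\ge c\log(1+x^3)$.
- If $1<\eta\le a$, termwise comparison gives $\mathsf t\ge\mathsf s\,\eta^2/4$.
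- If $a\le1<\eta$, then $\mathsf t\ge\frac19\sum_{l\le\eta}(a+l)^{-1}\ge c(1/a+\log\eta)$, while $a^3\mathsf s\le3$.
- If $1<a<\eta$, the same sum gives $\mathsf t\ge\frac19\log(1+\eta/a)\ge\frac1{9a}\log(1+\eta)$, while $\mathsf s\le2/a^2$.

This proves (P2).

For (3), note that $\mathsf s(a)\le\psi'(a)/a_*$ and $\psi'(a)\le2/a_*^2$ whenever $a\ge a_*$. By (1),
$$\sigma^3\le\frac2{a_*}\sum_i\psi'(a_i)\le\frac{4m}{a_*^3}.$$
The same holds with $n$ in place of $m$. $\square$

### A.3. The deformation of contours

In this subsection the parameters are fixed, and constants may depend on them and on $s$. Take $v_0=-1/\sigma$ and $w_0=1/\sigma$ in Lemma 1. Let $\mathcal W=\{1+|y|+iy\}$. For $0\le\lambda\le1$, let $\mathcal V_\lambda$ be the graph
$$x=-(1-\lambda)(1+|y|)+\lambda x_-(y).$$
Thus $\mathcal V_0$ is the rescaled contour of Lemma 1, and $\mathcal V_1=\mathcal C_-$. Each $\mathcal V_\lambda$ crosses the real axis at $-1$ and lies at least 2 to the left of $\mathcal W$.

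The kernel (4) is the integral over $\mathcal W$ minus the residues at those points $V+j\sigma$, $j\ge1$, that lie to the left of $\mathcal W$. If such a point is close to $\mathcal W$, we move $\mathcal W$ locally by at most $1/2$. This expression is holomorphic near $\mathcal V_\lambda\times\mathcal V_\lambda$ for every $\lambda$. Indeed, the poles of $e^{-H}$ lie in $(-\infty,-1/\varepsilon]$, and $V'=V+j\sigma$ is impossible for two points of a graph over $y$.

By Stirling's formula,
$$\partial_xU=-\frac{m+n}\sigma\log|y|+O(1)\qquad\text{for }|x|\le|y|+2,\ |y|\to\infty.$$
So $U$ decreases in $x$ at large heights. There, (8) extends to the left of $\mathcal C_-$ and to the right of $\mathcal C_+$, within this region. For $V\in\mathcal V_\lambda$ at a large height $y$, the integral over $\mathcal W$ is therefore $O(|y|^{-cR})$. By (7) we have $|V+j\sigma-V'|\ge c/|y|$, so the $j$th residue is $O(|y|^{1-j(m+n)/2})$. For small $\varepsilon$, it follows from (3) that
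$$|K(V,V')|\le C(1+|y|)^{-10},$$
uniformly in $\lambda$ and in $V'\in\mathcal V_\lambda$.

At $\lambda=0$ this bound is locally uniform in $s$. By Hadamard's inequality, the Fredholm series is holomorphic for $|\operatorname{Im}s|<\pi/(2\sigma)$, so it equals $D(s)$ there.

Next, cut the contours at height $\pm y$ and vary $\lambda$ in all variables simultaneously. The endpoints move a distance $O(y)$, so the boundary contributions to each term of the series are $O(y^{-9})$. By Stokes' theorem, each term is independent of $\lambda$.

Finally, at $\lambda=1$ we move $\mathcal W$ to $\mathcal C_+$. By (7), the poles crossed are exactly those whose residues were subtracted. The series is now that of $\det(I-AB)$, which proves (11). $\square$

### A.4. Proof of Lemma 2

We have
$$\det(I-PP'-\mathcal E)=\det(I-\mathcal E)\det(I-P'P-\mathcal E'),\qquad \mathcal E'=P'\mathcal E(I-\mathcal E)^{-1}P.$$
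Here $\|\mathcal E'\|_1\le1$ and $|\det(I-\mathcal E)|\le e^{1/2}$. Carleman's inequality [20, Chapter 9] states that, for trace class $X$,
$$|\det(I-X)|\le\exp\big(-\operatorname{Re}\operatorname{tr}X+\tfrac12\|X\|_2^2\big).$$
For $X=P'P+\mathcal E'$, the assumption $0\le P'P\le I$ gives $\|X\|_2^2\le\operatorname{tr}P'P+3$. Also $\operatorname{Re}\operatorname{tr}X\ge\operatorname{tr}P'P-1$. This proves the first bound. The second follows from Cauchy's estimate on discs of radius $1/(4L^2)$, since the determinant is holomorphic in $\mathcal E$. $\square$
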